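\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\esp}{\mathbb{E}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\spaceD}{\mathcal{D}}
\newcommand{\tm}{\boldsymbol{\nu}}
\newcommand{\bszero}{\boldsymbol{0}}
\newcommand{\bsy}{\boldsymbol{y}}
\newcommand{\bsX}{\boldsymbol{X}}
\newcommand{\bsY}{\boldsymbol{Y}}
\newcommand{\bsZ}{\boldsymbol{Z}}
\newcommand{\bsTheta}{\boldsymbol{\Theta}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

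\begin{document}

\title{A short proof of the spectral representation\\ of shift-invariant tail measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  The aim of this note is to give an elementary proof of Soulier's representation theorem for
  shift-invariant tail measures on the space $\spaceD$ of c\`adl\`ag functions on $\Rset$. We shift
  the spectral tail process by a discrete random time and rescale it by a factor which depends only
  on the location of its zeros. The result is a spectral process. This one formula proves that a
  spectral representation exists, that the tail process determines the tail measure, and that the
  tilt shift formula implies shift-invariance.
\end{abstract}

\section{Introduction}

The extremes of a stationary regularly varying process can be described by its tail process
\cite{BS09} or by its tail measure \cite{OS12}. The tail measure $\tm$ is a homogeneous
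shift-invariant measure on the path space, and the law of the tail process $\bsY$ is its restriction
to the paths which exceed $1$ in norm at time zero. For time series, this restriction loses no
information \cite{PS18,DHS18}.

In continuous time, the central structural result is \cite[Theorem~2.3]{So22}. It states that the
shift-invariant tail measures on $\spaceD$ are exactly the scale mixtures of processes $\bsZ$, called
spectral processes, which satisfy a moment condition and the tilt shift formula. It also states that
$\bsY$ determines $\tm$. We prove all of it below as Theorem~\ref{theo:main}.

Two kinds of proof are known. In the first, one constructs a homogeneous gauge which is positive and
finite almost everywhere, and takes polar coordinates with respect to it. This is done on abstract
cones in \cite[Proposition~2.8]{EM18} and on sequence spaces in \cite[Theorem~2.4]{DHS18}, where the
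gauge is a weighted supremum; see \cite{BHS22,Ha26a} for more general settings. Run along rational
times, the argument of \cite{DHS18} is the shortest earlier route to the full theorem that we know.
Its spectral process is defined from $\tm$ and not from $\bsY$. Uniqueness therefore rests on a
separate determination lemma, and a further computation derives shift-invariance from the tilt shift
formula \cite[Lemma~2.3, Theorem~2.4, Corollary~2.8]{DHS18}.

In the second kind, used in \cite[Theorem~2.9]{DHS18} and in \cite{So22}, the tail process is shifted
at random and divided by a weighted $L^\alpha$ norm. The time change formula of \cite{BS09} is needed
to show that this norm is finite, and again to identify the resulting measure. In \cite{So22} a last
step with occupation times gives equality on the whole space. An extension to locally compact Abelian
groups is obtained by Palm calculus in \cite{La23}.

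We keep the random shift but use no norm on the path space. Let $\bsTheta=\bsY/|\bsY_0|$, let $B^t$ be
the shift by $t$, and let $T$ be an independent discrete random variable whose atoms are dense. We
show that
\begin{align}
  \label{eq:Z}
  \bsZ^T = \frac{B^T\bsTheta}{h_T(B^T\bsTheta)^{1/\alpha}} \; , \qquad \text{where} \quad
  h_T(\bsy) = \sum_t \pr(T=t) \ind{\bsy_t\ne0} \; ,
\end{align}
is a spectral process. The reason is that the scale mixture of $B^t\bsTheta$ is $\tm$ restricted to
$\{\bsy_t\neq0\}$, so that the scale mixture of $B^T\bsTheta$ has density $h_T$ with respect to $\tm$.
This density is constant along rays, and a rescaling removes it.

Three features of \eqref{eq:Z} shorten the proof. Since $h_T\le1$, there is no finiteness to check.
Since $\bsZ^T$ is built from $\bsY$, existence and uniqueness are a single statement. Since shifting
$\bsZ^T$ amounts to shifting $T$, the same statement gives shift-invariance in the converse part. The
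time change formula, the gauge, the determination lemma and integration over time are all dispensed
with.

The ingredients have precedents. The polar decomposition \eqref{eq:cone} on $\{\bsy_t\ne0\}$ is
standard, see \cite{DEO16,DHS18,So22}, and so is Lemma~\ref{lem:tilt}, see \cite{DHS18,BHS22}. A
countable cover by these cones is used in \cite{Ha26b} to determine a tail measure and to construct a
spectral process. The random measure carried by the set where a path does not vanish appears in
\cite{La23}. Dividing by a total weight to undo a mixture is the device behind Mecke's inversion
formula \cite{Me67} and multiple importance sampling \cite{VG95}. Our contribution is the
normalization in \eqref{eq:Z}, which we have not met elsewhere, and the reduction of the whole theorem
to it.

The proof is given in Section~\ref{sec:representation}. Section~\ref{sec:examples} contains an example
and a remark on other index sets.

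\subsection*{Notation}
We fix $\alpha>0$ and a norm $|\cdot|$ on $\Rset^d$. The space $\spaceD$ of c\`adl\`ag functions from
$\Rset$ to $\Rset^d$ carries the $J_1$ topology, and $\bszero$ is the zero function. We write
$(B^t\bsy)_s=\bsy_{s-t}$ and $\bsy^*_{a,b}=\sup_{a\le s\le b}|\bsy_s|$. A map $H$ on $\spaceD$ is
$p$-homogeneous if $H(u\bsy)=u^pH(\bsy)$ for all $u>0$ and $\bsy\in\spaceD$. The integral of $g$ with
respect to a measure $\mu$ is written $\mu(g)$.

We set $\nu_\alpha(\rmd u)=\alpha u^{-\alpha-1}\rmd u$ on $(0,\infty)$. The letter $R$ denotes a Pareto
variable, whose law is $\nu_\alpha$ restricted to $(1,\infty)$, independent of everything else.

\section{Representations of tail measures}
\label{sec:representation}

Two textbook facts on the $J_1$ topology are needed, see \cite[Section~2]{Wh80}. First, its Borel
$\sigma$-field is generated by the coordinates, which makes all the maps used below measurable.
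Second, convergence to $\bszero$ is locally uniform convergence. Hence a set is separated from
$\bszero$, that is, disjoint from a neighborhood of $\bszero$, exactly when it lies in
$\{\bsy^*_{a,b}>\epsilon\}$ for some $a<b$ and $\epsilon>0$.

\begin{definition}
  \label{def:tm}
  A Borel measure $\tm$ on $\spaceD$ is a tail measure with index $\alpha$ if
  \begin{enumerate}[(a)]
  \item \label{item:norm} $\tm(\{\bszero\})=0$ and $\tm(\{|\bsy_0|>1\})=1$;
  \item \label{item:hom} $\tm(rA)=r^{-\alpha}\tm(A)$ for all $r>0$ and Borel sets $A$;
  \item \label{item:finite} $\tm$ is finite on Borel sets separated from $\bszero$.
  \end{enumerate}
  Its tail process $\bsY$ has law $\tm(\cdot\cap\{|\bsy_0|>1\})$, and its spectral tail process is
  $\bsTheta=\bsY/|\bsY_0|$. It is shift-invariant if it is preserved by every $B^t$.
\end{definition}

Given \ref{item:hom}, condition \ref{item:finite} means that $\tm(\{\bsy^*_{a,b}>1\})<\infty$ for all
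$a<b$. To any $\spaceD$-valued process $\bsZ$ we associate the scale mixture
\begin{align*}
  \tm_{\bsZ} = \int_0^\infty \esp[\delta_{u\bsZ}] \, \nu_\alpha(\rmd u) \; , \qquad \text{that is,} \quad
  \tm_{\bsZ}(g) = \esp\left[\int_0^\infty g(u\bsZ) \, \nu_\alpha(\rmd u)\right] \; .
\end{align*}
The only change of variable that we use is
\begin{align}
  \label{eq:scaling}
  \int_0^\infty \phi(cu) \, \nu_\alpha(\rmd u) = c^\alpha \int_0^\infty \phi(u) \, \nu_\alpha(\rmd u) \; ,
  \qquad c>0 \; , \ \ \phi\ge0 \; .
\end{align}
It shows that $\tm_{\bsZ}$ always satisfies \ref{item:hom}. It also gives the following identity.

\begin{lemma}
  \label{lem:tilt}
  Let $\bsZ$ be a $\spaceD$-valued process and let $g,\tau:\spaceD\to[0,\infty)$ be measurable, with
  $\tau$ $1$-homogeneous. Then, the integrand on the right being zero when $\tau(\bsZ)=0$,
  \begin{align}
    \label{eq:tilt}
    \tm_{\bsZ}(g\ind{\tau>1}) = \esp\left[\tau(\bsZ)^\alpha g\left(\frac{R\bsZ}{\tau(\bsZ)}\right)\right] \; .
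  \end{align}
\end{lemma}

\begin{proof}
  On the event $\{\tau(\bsZ)>0\}$, apply \eqref{eq:scaling} with $c=\tau(\bsZ)$ and
  $\phi(u)=g(u\bsZ/c)\ind{u>1}$, then take expectations. The complementary event contributes to
  neither side.
\end{proof}

\subsection{An inversion formula}

Call $T$ a \emph{dense time} if it is a discrete real random variable, independent of $\bsTheta$,
whose atoms are dense in $\Rset$. Any law charging each rational number and nothing else will do.

The map $h_T$ of \eqref{eq:Z} is $0$-homogeneous and at most $1$. It is positive at every
$\bsy\ne\bszero$: by right-continuity, such a path is non-zero throughout some open interval, and this
interval contains an atom of $T$. Since $|\bsTheta_0|=1$, the process $\bsZ^T$ of \eqref{eq:Z} is well
defined.

\begin{proposition}
  \label{prop:inversion}
  For a tail measure $\tm$ with spectral tail process $\bsTheta$, the following are equivalent.
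  \begin{enumerate}[(i)]
  \item \label{item:inv} $\tm$ is shift-invariant.
  \item \label{item:angular} $\tm(H\ind{|\bsy_t|>1}) = \esp[H(B^t\bsTheta)]$ for all $t\in\Rset$ and all
    bounded measurable $0$-homogeneous maps $H$.
  \item \label{item:formula} $\tm=\tm_{\bsZ^T}$ for every dense time $T$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  \ref{item:inv}$\implies$\ref{item:angular}. Since $(B^t\bsy)_t=\bsy_0$, the left-hand side of
  \ref{item:angular} equals $\esp[H(B^t\bsY)]$. This is $\esp[H(B^t\bsTheta)]$ because $H$ is
  $0$-homogeneous.

  \medskip\noindent
  \ref{item:angular}$\implies$\ref{item:formula}. Fix $t$ and a Borel set $A$, and take
  $H(\bsy)=\ind{\bsy_t\ne0,\ \bsy/|\bsy_t|\in A}$. Since $|(B^t\bsTheta)_t|=1$, homogeneity and
  \ref{item:angular} give, for all $r>0$,
  \begin{align*}
    \tm(\{|\bsy_t|>r,\ \bsy/|\bsy_t|\in A\}) = r^{-\alpha} \, \pr(B^t\bsTheta\in A) \; .
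  \end{align*}
  The rectangles $(r,\infty)\times A$ form a generating $\pi$-system, and $(1/n,\infty)\times\spaceD$,
  $n\geq1$, is an exhausting sequence of finite measure. So under $\tm$ restricted to
  $\{\bsy_t\ne0\}$, the pair $(|\bsy_t|,\bsy/|\bsy_t|)$ has distribution
  $\nu_\alpha\otimes\pr_{B^t\bsTheta}$. Thus, for every measurable $g\ge0$,
  \begin{align}
    \label{eq:cone}
    \tm(g\ind{\bsy_t\ne0}) = \esp\left[\int_0^\infty g(uB^t\bsTheta) \, \nu_\alpha(\rmd u)\right] \; .
  \end{align}
  Replace $g$ by $g/h_T$ (defined as $0$ at $\bszero$), multiply by $\pr(T=t)$ and sum over $t$. On the
  left the factor $h_T$ cancels, and we get $\tm(g)$ since $\tm(\{\bszero\})=0$. Writing
  $\bsX=B^T\bsTheta$ and using the $0$-homogeneity of $h_T$, we obtain
  \begin{align*}
    \tm(g) = \esp\left[\frac1{h_T(\bsX)}\int_0^\infty g(u\bsX) \, \nu_\alpha(\rmd u)\right]
    = \esp\left[\int_0^\infty g(u\bsZ^T) \, \nu_\alpha(\rmd u)\right] \; ,
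  \end{align*}
  where the last step is \eqref{eq:scaling} with $c=h_T(\bsX)^{-1/\alpha}$.

  \medskip\noindent
  \ref{item:formula}$\implies$\ref{item:inv}. If $T$ is a dense time, then so is $T+s$, and
  $h_{T+s}(B^s\bsy)=h_T(\bsy)$. Hence $B^s\bsZ^T=\bsZ^{T+s}$. The image of $\tm=\tm_{\bsZ^T}$ under
  $B^s$ is therefore $\tm_{\bsZ^{T+s}}=\tm$.
\end{proof}

\subsection{The spectral representation}

We can now prove \cite[Theorem~2.3]{So22}.

\begin{theorem}
  \label{theo:main}
  A Borel measure $\tm$ on $\spaceD$ is a shift-invariant tail measure with index $\alpha$ if and only
  if $\tm=\tm_{\bsZ}$ for a $\spaceD$-valued process $\bsZ$ such that
  \begin{gather}
    \label{eq:Z-norm}
    \pr(\bsZ=\bszero)=0 \; , \qquad \esp[|\bsZ_0|^\alpha]=1 \; , \\
    \label{eq:Z-bound}
    0<\esp[(\bsZ^*_{a,b})^\alpha]<\infty \; , \\
    \label{eq:Z-tsf}
    \esp[|\bsZ_t|^\alpha H(\bsZ)] = \esp[|\bsZ_0|^\alpha H(B^t\bsZ)] \; ,
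  \end{gather}
  for all $a<b$, $t\in\Rset$ and bounded measurable $0$-homogeneous maps $H$. In that case $\tm$ is
  determined by the law of its tail process $\bsY$, and every such spectral process $\bsZ$ satisfies
  \begin{align}
    \label{eq:Y-Z}
    \pr_{\bsY} = \esp\left[|\bsZ_0|^\alpha \, \delta_{R\bsZ/|\bsZ_0|}\right] \; .
  \end{align}
  One may take $\bsZ=\bsZ^T$ for any dense time $T$.
\end{theorem}

\begin{proof}
  We first show that, for any process $\bsZ$, the measure $\tm_{\bsZ}$ is a shift-invariant tail
  measure if and only if \eqref{eq:Z-norm}--\eqref{eq:Z-tsf} hold. Clearly $\tm_{\bsZ}(\{\bszero\})=0$
  if and only if $\pr(\bsZ=\bszero)=0$, and \eqref{eq:tilt} with $g=1$ gives
  \begin{align*}
    \tm_{\bsZ}(\{|\bsy_0|>1\}) = \esp[|\bsZ_0|^\alpha] \; , \qquad
    \tm_{\bsZ}(\{\bsy^*_{a,b}>1\}) = \esp[(\bsZ^*_{a,b})^\alpha] \; .
  \end{align*}
  So $\tm_{\bsZ}$ is a tail measure if and only if \eqref{eq:Z-norm} and the upper bound in
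  \eqref{eq:Z-bound} hold. Assume that they do. Then \eqref{eq:tilt} with $\tau(\bsy)=|\bsy_0|$ is
  \eqref{eq:Y-Z}. For $H$ as in the statement, split into its positive and negative parts,
  \eqref{eq:tilt} with $\tau(\bsy)=|\bsy_t|$ and \eqref{eq:Y-Z} give respectively
  \begin{align*}
    \tm_{\bsZ}(H\ind{|\bsy_t|>1}) = \esp[|\bsZ_t|^\alpha H(\bsZ)] \; , \qquad
    \esp[H(B^t\bsTheta)] = \esp[|\bsZ_0|^\alpha H(B^t\bsZ)] \; .
  \end{align*}
  Thus \eqref{eq:Z-tsf} is condition \ref{item:angular} of Proposition~\ref{prop:inversion}, which is
  equivalent to shift-invariance. With $H=1$ it gives $\esp[|\bsZ_a|^\alpha]=1$, whence the lower bound
  in \eqref{eq:Z-bound}.

  It remains to note that, by Proposition~\ref{prop:inversion}, every shift-invariant tail measure
  equals $\tm_{\bsZ^T}$. Once the law of $T$ is fixed, that of $\bsZ^T$ depends only on $\alpha$ and the
  law of $\bsY$, and $\alpha$ itself is given by $\pr(|\bsY_0|>2)=2^{-\alpha}$. Hence $\bsY$ determines
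  $\tm$.
\end{proof}

\begin{remark}
  In the arXiv text of \cite{So22}, the denominator in \eqref{eq:Y-Z} is printed as $|\bsZ_0|^\alpha$.
  This is a misprint. Take $d=1$, $\alpha=2$, and let $\bsZ$ be the constant path equal to a positive
  non-degenerate random variable $\xi$ with $\esp[\xi^2]=1$. The printed formula would give
  $\pr(|\bsY_0|\le1)=\esp[\xi^2\ind{R\le\xi}]>0$, whereas $|\bsY_0|>1$ almost surely.
\end{remark}

\section{An example and an extension}
\label{sec:examples}

If $\pr(\bsTheta_t=0)=0$ for every $t$, then $h_T(B^T\bsTheta)=1$ almost surely and \eqref{eq:Z}
reduces to $B^T\bsTheta$. The following example shows what the weight does when the paths have zeros.

\begin{example}
  Let $d=1$ and
  $\tm=\int_{\Rset}\int_0^\infty\delta_{u\mathbf{1}_{[s,s+1)}}\,\nu_\alpha(\rmd u)\,\rmd s$. Then
  $\bsTheta=\mathbf{1}_{[-U,1-U)}$ with $U$ uniform on $[0,1)$. The random variable $S=T-U$ has density
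  $p(s)=\pr(s\le T<s+1)$, and $h_T(\mathbf{1}_{[s,s+1)})=p(s)$. Therefore
  \begin{align*}
    \bsZ^T = p(S)^{-1/\alpha} \, \mathbf{1}_{[S,S+1)} \; .
  \end{align*}
  This is the familiar spectral process of a moving maximum: the shape is placed at a random location
  and rescaled to compensate for the density of that location.
\end{example}

\begin{remark}
  The proof of Proposition~\ref{prop:inversion} uses neither condition \ref{item:finite} of
  Definition~\ref{def:tm} nor the Lebesgue measure on the time axis. Let $\spaceD$ be replaced by any
  set of $\Rset^d$-valued functions on an Abelian group which is stable under shifts and positive
  scalings, with the $\sigma$-field generated by the coordinates. Assume that $\bszero$ is the only
  path vanishing on a certain countable set. Every translate of this set has the same property. The
  proposition and its proof then hold unchanged, a dense time being one whose set of atoms has this
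  property. This covers fields on $\Zset^k$ and continuous fields on any separable Abelian topological
  group, locally compact or not.
\end{remark}

\end{document}
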